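\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bF}{\mathbb F}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bV}{\mathbf V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\!\setminus\!}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Induced removal and testing over every finite field}
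\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study colourings of $\bF_q^n$ that have few instances of each member of a given, possibly infinite, family of coloured linear patterns. Our first main result shows, for every prime power $q$, that all the instances can be destroyed by recolouring a small proportion of the points. Removal lemmas of this kind were known for prime $q$ [\ref{tz}] and for patterns of complexity one [\ref{ftz}]. It follows that the characterisation of one-sided testable linear-invariant properties conjectured by Bhattacharyya, Grigorescu and Shapira holds over every finite field. Our second result shows that the distance to any testable linear-invariant property can be estimated with a bounded number of queries; this was known for affine-invariant properties over prime fields [\ref{hl}].
\end{abstract}

\maketitle

\section{Introduction}

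The subject of this paper is the induced removal problem in a vector space over a fixed finite field. We are given a colouring of $\bF_q^n$ in which certain coloured linear configurations are rare, and wish to alter a few colours so that these configurations disappear altogether. The corresponding problem for graphs was solved by Alon, Fischer, Krivelevich and Szegedy [\ref{afks}] for finitely many forbidden subgraphs, and by Alon and Shapira [\ref{as}] in general. The arithmetic problem is central to the programme of Kaufman and Sudan [\ref{ks}], which asks which linear-invariant properties of functions over a finite field can be tested with a bounded number of queries.

Throughout, $\bF$ is a field of order $q$ and characteristic $p$, and $\Sigma$ is a finite set of colours; all constants may depend on both. A \emph{space} is a finite-dimensional vector space over $\bF$, and `linear' means $\bF$-linear. A \emph{colouring} of a space $V$ is a function $f\colon V \to \Sigma$, and $\dist(f,g)$ is the proportion of points at which $f$ and $g$ differ. A \emph{pattern} is a function $H \colon N \to \Sigma$, where $N$ is a nonempty subset of $\bF^\ell \del \{0\}$ for some $\ell$. An \emph{instance} of $H$ in $f$ is a linear map $L \colon \bF^\ell \to V$ such that $Lu \ne 0$ and $f(Lu) = H(u)$ for all $u \in N$. Write $t(H,f)$ for the proportion of linear maps $\bF^\ell \to V$ that are instances. (If $N = \bF^\ell \del \{0\}$, then every instance is injective, and plays the role of an induced subgraph.) Our first main result is the following.

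\begin{theorem}[Induced removal lemma]\label{removal}
Let $\cH$ be a set of patterns and let $\eps > 0$. There exist a finite set $\cH_0 \subseteq \cH$ and $\delta > 0$ such that, if $f$ is a colouring of a space $V$ with $t(H,f) \le \delta$ for all $H \in \cH_0$, then $V$ has a colouring $g$, with $g(0) = f(0)$ and $\dist(f,g) \le \eps$, in which no pattern in $\cH$ has an instance.
\end{theorem}

The non-induced version, in which points are deleted rather than recoloured, is due to Green [\ref{green}] for one equation, and to Kr\'al', Serra and Vena [\ref{ksv}] and Shapira [\ref{shapira}] for systems. Bhattacharyya, Grigorescu and Shapira [\ref{bgs}] began the study of the induced version, working over $\bF_2$ with patterns of complexity one, which are those controlled by ordinary Fourier analysis. Translation-invariant patterns of bounded complexity over prime fields were handled by Bhattacharyya et al.\ [\ref{bfhhl}], and Bhattacharyya and Bhowmick [\ref{bb}] treated locally characterised affine-invariant properties over general fields.

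The two results closest to ours are as follows. Fox, Tidor and Zhao [\ref{ftz}] allow any $q$, but only patterns of complexity one. Tidor and Zhao [\ref{tz}] allow any set of patterns, and remove the injective instances, but require $q$ to be prime. To our knowledge the problem has remained open for every other $q$, even for finite $\cH$. It does not follow by viewing $V$ as a vector space over $\bF_p$, since almost no $\bF_p$-subspace of a given positive dimension is an $\bF$-subspace.

A \emph{(linear-invariant) property} is a class $\cP$ of colourings that is closed under linear isomorphisms. Let $\dist(f,\cP)$ be the least distance from $f$ to a member of $\cP$ on the same space, or $1$ if there is none, and call $f$ \emph{$\eps$-far} from $\cP$ if this exceeds $\eps$. We say $\cP$ is \emph{testable} if for each $\eps > 0$ there exists $k$ such that, for each $V$, some randomised procedure reading at most $k$ values of a colouring of $V$ accepts each member of $\cP$, and rejects each $\eps$-far colouring, with probability at least $2/3$. The test is \emph{one-sided} if members of $\cP$ are always accepted. It is \emph{oblivious} if it sees only $\eps$ and the restriction of the colouring to a random subspace whose dimension depends only on $\eps$ (or all of the colouring, if $V$ has smaller dimension).

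A property is \emph{hereditary} if it is closed under restriction to subspaces. We call $\cP$ \emph{semi-hereditary} if it is contained in a hereditary property $\cP^+$ such that, for each $\eps > 0$, the members of $\cP^+$ that are $\eps$-far from $\cP$ have bounded dimension. Theorem~\ref{removal} gives, over every finite field, the characterisation that was conjectured in [\ref{bgs}] over $\bF_2$ and proved in [\ref{tz}] over prime fields.

\begin{theorem}\label{onesided}
A property has a one-sided oblivious test if and only if it is semi-hereditary.
\end{theorem}

When the property is defined locally, the obvious test already works.

\begin{corollary}\label{local}
Let $k \ge 1$, and let $\cP$ be a property such that a colouring of dimension at least $k$ is in $\cP$ if and only if all its $k$-dimensional restrictions are. For all $\eps > 0$ there exists $\delta > 0$ such that, if $f$ has dimension at least $k$ and is $\eps$-far from $\cP$, then a proportion at least $\delta$ of the $k$-dimensional restrictions of $f$ are not in $\cP$.
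\end{corollary}

Our second main result applies to all testable properties, including those whose tests have two-sided error. Fischer and Newman [\ref{fn}] proved the statement for graphs, and Hatami and Lovett [\ref{hl}] proved it for affine-invariant properties over prime fields. For linear-invariant properties we know of no earlier proof, even over $\bF_2$. It is a consequence of the more technical Theorem~\ref{transfer}, which we state in the last section.

\begin{theorem}\label{estimate}
Let $\cP$ be a testable property. For all $\eps > 0$ there exists $k$ such that, for each space $V$, some randomised procedure reads at most $k$ values of a colouring $f$ of $V$ and, with probability at least $2/3$, returns $\dist(f,\cP)$ with error at most $\eps$.
\end{theorem}

Our starting point is the weak counting lemma on which Liu, Luo, Nelson and Nomoto [\ref{llnn}] base their stability and exact Tur\'an theorems for binary matroids. It uses a regular polynomial factor to cover almost all of a set $M \subseteq \bF_2^n$ by a set $M_0$, in such a way that every small matroid with a homomorphism to $M_0$ occurs many times in $M$. We prove a version for colourings, over any finite field, that applies to patterns of all sizes at once.

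The obstacle is that the equidistribution theory of [\ref{bfhhl},\ref{hhl}], on which [\ref{llnn}] and [\ref{tz}] rely, concerns linear forms with coefficients in $\bF_p$. For example, $P(x) = \Tr(x_1x_2) + \sum_{i \ge 3} x_i^3$ on $\bF_4^n$ is a quadratic of high rank over $\bF_2$, but for $c \in \bF_4 \del \bF_2$ the function $P(cx) - P(x)$ is neither zero nor equidistributed. We allow such relations to remain, and record them using polynomials in several vector variables. The resulting proof needs neither homogeneous polynomials nor the Ramsey-theoretic `patching' of [\ref{ftz},\ref{tz}]. It uses ultraproducts, and so gives no explicit bounds.

\section{Regularity and Lifting}\label{reg}

Fix a nonprincipal ultrafilter on the positive integers. All limits in $n$ are taken along this ultrafilter, and a statement holds for \emph{most} $n$ if it holds on a set in the ultrafilter. In this section, $V_1,V_2,\dotsc$ are spaces with $\dim V_n \to \infty$. Our counterpart of [\ref{llnn}, Lemma~2.1] is the following.

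\begin{lemma}[Induced counting lemma]\label{counting}
Let $f_n$ be a colouring of $V_n$ for each $n$, let $\cH^*$ be the set of patterns $H$ with $\lim t(H,f_n) > 0$, and let $\eps > 0$. For most $n$, there is a colouring $g$ of $V_n$ such that
\begin{itemize}
\item $g(0) = f_n(0)$ and $\dist(f_n,g) \le \eps$, and
\item every pattern with an instance in $g$ belongs to $\cH^*$.
\end{itemize}
\end{lemma}

We will find $g$ by sampling from the limit of the $f_n$, conditioned on an event of small but positive probability. The idea of repairing a finite structure inside the support of a limit object comes from the work of Lov\'asz and Szegedy [\ref{ls}] on graphs.

We first recall what we need from higher-order Fourier analysis; see [\ref{taoz}]. Let $X$ be a finite vector space over $\bF_p$. A \emph{polynomial of degree at most $d$} on $X$ is a function $P \colon X \to \bR/\bZ$ with $P(0) = 0$, all of whose $(d+1)$-fold additive derivatives vanish. Its values lie in $p^{-d}\bZ/\bZ$ [\ref{taoz}, Lemma~1.7]. Write $e(P) = e^{2\pi i P}$. The Gowers seminorms $\|\cdot\|_{U^s}$ are nondecreasing in $s$. They satisfy $|\bE\, h\, e(-P)| \le \|h\|_{U^s}$ if $P$ has degree less than $s$, and $\|h\|_{U^s}^{2^s} \le \bE|h|$ if $|h| \le 1$. These notions involve only addition, so they apply to any space over $\bF$. The following two results of Tao and Ziegler are the only deep facts that we use.

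\begin{theorem}[{[\ref{taoz}], the inverse theorem and Theorem~1.20}]\label{inverse}
For all $s \ge 2$ and $\eta > 0$ there exist $c > 0$ and $r$ such that the following hold on every finite vector space over $\bF_p$.
\begin{enumerate}[(i)]
\item If $|h| \le 1$ and $\|h\|_{U^s} \ge \eta$, then $|\bE\, h\, e(-P)| \ge c$ for some polynomial $P$ of degree less than $s$.
\item If $P$ is a polynomial of degree at most $s$ and $\|e(P)\|_{U^s} \ge \eta$, then $P$ is a function of $r$ polynomials of degree less than $s$.
\end{enumerate}
\end{theorem}

Let $\bV$ be the ultraproduct of the $V_n$. For a space $W$, let $\Omega(W) = \Hom(W,\bV)$. This is the ultraproduct of the finite sets $\Hom(W,V_n)$, so it carries a Loeb probability measure, which we always call $\mu$. We identify $\Omega(\bF)$ with $\bV$. If $\alpha \colon W_0 \to W$ is injective, then $L \mapsto L\alpha$ is a measure-preserving map from $\Omega(W)$ to $\Omega(W_0)$. Every bounded measurable function $h$ agrees almost everywhere with the limit of a uniformly bounded sequence of functions $h_n$ on the finite sets (see [\ref{es}]), and we put $\|h\|_{U^s} = \lim \|h_n\|_{U^s}$.

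Let $\Poly_d(W)$ be the group of functions on $\Omega(W)$ that are limits of polynomials of degree at most $d$ on $\Hom(W,V_n)$. These take finitely many values, and we regard them as defined at every point, not just almost everywhere. A linear map $\alpha \colon W_0 \to W$ induces a homomorphism
\[\alpha_* \colon \Poly_d(W_0) \to \Poly_d(W), \qquad (\alpha_*P)(L) = P(L\alpha).\]
Let $\cZ_s$ be the $\sigma$-algebra on $\bV$ generated by $\Poly_{s-1}(\bF)$, and let $\cZ$ be the $\sigma$-algebra generated by all the $\cZ_s$. A \emph{line} is a one-dimensional subspace. The next lemma is standard.

\begin{lemma}\label{neumann}
Let $s \ge 2$. A bounded measurable function $h$ on $\bV$ satisfies $\|h\|_{U^s} = 0$ if and only if $\bE[h|\cZ_s] = 0$. Moreover, if $u_1,\dotsc,u_m \in W$ span distinct lines, where $m \le s$, and $h_1,\dotsc,h_m$ are bounded and measurable, then
\[\int_{\Omega(W)} \prod_{i=1}^m h_i(Lu_i)\,d\mu(L)\]
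is unchanged when each $h_i$ is replaced by $\bE[h_i|\cZ_s]$, or by $\bE[h_i|\cZ]$.
\end{lemma}
\begin{proof}
The functions $e(P)$ with $P \in \Poly_{s-1}(\bF)$ span a dense subspace of $L^2(\cZ_s)$, so the first statement follows from Theorem~\ref{inverse}(i) and its converse above. For the second, it is enough by symmetry to bound the integral by $\|h_1\|_{U^s}$ when all $|h_i| \le 1$. We may do this in $V_n$, and assume that $m \ge 2$. For $i \ge 2$, choose a linear functional $\xi_i$ on $W$ with $\xi_i(u_1) = 1$ and $\xi_i(u_i) = 0$. Replace $L$ by $L + \sum_{i \ge 2} \xi_i(\cdot)y_i$, where the $y_i$ are uniform in $V_n$. The first factor becomes $h_1(Lu_1 + y_2 + \dotsb + y_m)$, and for $i \ge 2$ the $i$th factor does not depend on $y_i$. Applying the Cauchy--Schwarz inequality once for each $y_i$ gives the bound $\|h_1\|_{U^{m-1}}$.
\end{proof}

We now define the factors that we will use. They are built one degree at a time, somewhat like the polynomial towers of [\ref{jst}].

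\begin{definition}
A \emph{factor} of degree $d$ assigns to each space $W$ finite subgroups $G_j(W)$ of $\Poly_j(W)$, for $1 \le j \le d$, such that $\alpha_*G_j(W_0) \subseteq G_j(W)$ for every linear map $\alpha \colon W_0 \to W$.

The \emph{$j$-atoms} of $\Omega(W)$ are the nonempty common level sets of the functions in $G_1(W) \cup \dotsb \cup G_j(W)$. Thus the only $0$-atom is $\Omega(W)$. An \emph{atom} is a $d$-atom. Let $K_j(W)$ be the group of all $P \in G_j(W)$ that are constant on each $(j-1)$-atom, and let $Q_j(W) = G_j(W)/K_j(W)$. The factor is \emph{regular} if $\|e(P)\|_{U^j} = 0$ for all $W$, all $j$ and all $P \in G_j(W) \del K_j(W)$.
\end{definition}

The map $L \mapsto L\alpha$ sends each $j$-atom into a $j$-atom. Hence $\alpha_*$ maps $K_j(W_0)$ into $K_j(W)$, and induces a homomorphism $Q_j(W_0) \to Q_j(W)$, which we also call $\alpha_*$.

A factor is determined by its values at $\bF^d$. This follows from the next identity, which is the cross-effect decomposition of Eilenberg and Mac Lane [\ref{em}].

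\begin{lemma}\label{interpolate}
For each space $W$ and $d \ge 1$, there are finitely many integers $c_i$ and linear maps $\gamma_i \colon W \to \bF^d$ and $\beta_i \colon \bF^d \to W$ such that
\[P(L) = \sum_i c_i P(L\beta_i\gamma_i)\]
for every space $V$, every polynomial $P$ of degree at most $d$ on $\Hom(W,V)$, and every $L$. The same identity holds for $P \in \Poly_d(W)$.
\end{lemma}
\begin{proof}
Fix a basis of $W$, and let $\pi_S$ be the coordinate projection onto a subset $S$ of the basis. For each subset $T$, let $D_T = \sum_{S \subseteq T} (-1)^{|T \setminus S|}P(L\pi_S)$. This is a $|T|$-fold derivative of $P$ at $0$, so it vanishes if $|T| > d$. By M\"obius inversion, $P(L) = \sum_{|T| \le d} D_T$. Each $\pi_S$ with $|S| \le d$ factors through $\bF^d$, giving the identity, which passes to limits.
\end{proof}

In particular, for any factor of degree $d$, the group $G_j(W)$ is generated by the functions $\beta_*P$ with $P \in G_j(\bF^d)$ and $\beta \colon \bF^d \to W$.

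\begin{lemma}[Regularity lemma]\label{regularity}
Let $Z_1,\dotsc,Z_r \in \cZ$ and $\eta > 0$. There are a regular factor and sets $Y_1,\dotsc,Y_r \subseteq \bV$, each a union of atoms, such that $\mu(Y_i \Delta Z_i) < \eta$ for all $i$.
\end{lemma}
\begin{proof}
The sets determined by finitely many members of $\bigcup_d \Poly_d(\bF)$ form an algebra that generates $\cZ$. So we may choose the $Y_i$ to be determined by a finite set $E_d \subseteq \Poly_d(\bF)$, for some $d \ge 1$.

We define $G_d,\dotsc,G_1$ in that order. Given a finite subset $E_j$ of $\Poly_j(\bF)$ or of $\Poly_j(\bF^d)$, let $G_j(W)$ be generated by all functions $\alpha_*P$, where $P \in E_j$ and $\alpha$ is a linear map into $W$. This group is finitely generated and has finite exponent, so it is finite. If $j \ge 2$, let $R_j(W)$ be the group of all $P \in G_j(W)$ that are functions of finitely many members of $\Poly_{j-1}(W)$. These groups are preserved by the maps $\alpha_*$. Choose a finite set $E_{j-1} \subseteq \Poly_{j-1}(\bF^d)$ such that every element of $R_j(\bF^d)$ is a function of the members of $E_{j-1}$, and continue.

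Let $j \ge 2$, and let $P \in G_j(W)$ satisfy $\|e(P)\|_{U^j} > 0$. Apply Theorem~\ref{inverse}(ii) to a sequence representing $P$. There are only finitely many possibilities for the function of $r$ variables that it provides, so the same one occurs for most $n$, and $P \in R_j(W)$. By Lemma~\ref{interpolate}, $P$ is an integer combination of functions $\beta_*\gamma_*P$ with $\gamma_*P \in R_j(\bF^d)$. Each of these is a function of the members of $G_{j-1}(W)$, so $P \in K_j(W)$. Finally, a nonzero $P \in G_1(W)$ is a limit of nonzero homomorphisms, so $\|e(P)\|_{U^1} = 0$. Thus the factor is regular.
\end{proof}

In the next three lemmas, we fix a regular factor of degree $d$.

\begin{lemma}[Equidistribution]\label{equi}
Every $j$-atom of $\Omega(W)$ has measure $\prod_{i \le j}|Q_i(W)|^{-1}$. Moreover, let $A$ be a $(j-1)$-atom and $L_0 \in A$. If $L$ is chosen at random from $A$, then $P \mapsto P(L)$ is uniformly distributed among the homomorphisms $G_j(W) \to \bR/\bZ$ that agree with $P \mapsto P(L_0)$ on $K_j(W)$.
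\end{lemma}
\begin{proof}
By induction on $j$, we may assume that $A$ has the stated measure, which is positive. The function $1_A$ is a linear combination of functions $e(P')$ with $P' \in \Poly_{j-1}(W)$. By regularity, the mean of $e(P)$ on $A$ is therefore $0$ for $P \in G_j(W) \del K_j(W)$. For $P \in K_j(W)$, the mean is $e(P(L_0))$. These are the Fourier coefficients of the claimed distribution, whose support has size $|Q_j(W)|$. Both statements follow.
\end{proof}

Note that the atom containing $L$ has positive measure however degenerate $L$ may be. We next show that conditioning on an atom has no unexpected effect on a subspace. As in the counting lemmas of [\ref{bfhhl},\ref{luo}], we do this by gluing copies of a configuration together.

\begin{lemma}\label{extend}
Let $\beta \colon W_0 \to W$ be an injective linear map, let $A$ be an atom of $\Omega(W)$, and let $A_0$ be the atom of $\Omega(W_0)$ containing $\{L\beta \colon L \in A\}$. Put $\lambda = \mu(A)/\mu(A_0)$.
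\begin{enumerate}[(i)]
\item Let $\iota_1,\dotsc,\iota_t \colon W \to W^+$ be injective linear maps that agree on $\beta W_0$ and whose images pairwise intersect in $\iota_1\beta W_0$. Then
\[\int_{\Omega(W^+)} \Big|\frac1t\sum_{i=1}^t 1_A(L\iota_i) - \lambda 1_{A_0}(L\iota_1\beta)\Big|^2 d\mu(L) \le \frac1t.\]
\item If $L$ has distribution $\mu(\,\cdot\,|A)$, then $L\beta$ has distribution $\mu(\,\cdot\,|A_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first bound the probability that $L\iota_1$ and $L\iota_2$ both lie in $A$. Each $\iota_i$ has a left inverse, so $\iota_{i*} \colon Q_j(W) \to Q_j(W^+)$ is injective. There is a linear map $\rho \colon W^+ \to W^+$ such that $\rho\iota_1 = \iota_1$ and $\rho\iota_2$ factors through $W_0$. If $y = \iota_{1*}a = \iota_{2*}b$, then $y = \rho_*y = (\rho\iota_2)_*b$, so there are at most $|Q_j(W_0)|$ such elements $y$. Hence the group $J = \iota_{1*}Q_j(W) + \iota_{2*}Q_j(W)$ has order at least $|Q_j(W)|^2/|Q_j(W_0)|$.

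Condition on a $(j-1)$-atom of $\Omega(W^+)$. By Lemma~\ref{equi}, evaluation at $L$ is uniform on a coset of the dual group of $Q_j(W^+)$. If two members of this coset both place $L\iota_1$ and $L\iota_2$ in the $j$-atom containing $A$, then their difference vanishes on $J$. So this event has conditional probability at most $1/|J|$. Multiplying over $j$ gives
\[\mu\{L \colon L\iota_1, L\iota_2 \in A\} \le \mu(A)^2/\mu(A_0) = \lambda\mu(A).\]
The same bound holds for every pair of distinct indices. Since $L\iota_i \in A$ implies $L\iota_1\beta \in A_0$, the integral in (i) is at most
\[\mu(A)/t + \lambda\mu(A) - 2\lambda\mu(A) + \lambda^2\mu(A_0) = \mu(A)/t.\]

For (ii), let $B \subseteq \Omega(W_0)$ be measurable. Maps as in (i) exist for every $t$, with $W^+ = W^t$. Integrating the difference in (i) against $1_B(L\iota_1\beta)$ gives
\[|\mu\{L \in A \colon L\beta \in B\} - \lambda\mu(A_0 \cap B)| \le t^{-1/2}.\]
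Now let $t \to \infty$.
\end{proof}

The main step is to embed the whole of $V_n$ in $\bV$ so as to respect the factor exactly. This is a universality statement for polynomials of high rank, in the spirit of Kazhdan and Ziegler [\ref{kz}]. Let $\cG = \bigcup_j G_j(\bF^d)$, and for each $P \in \cG$ fix polynomials $P_n$ of degree at most $d$ with limit $P$. For a linear map $\alpha \colon W \to V_n$, define
\[A(\alpha) = \{L \in \Omega(W) \colon P(L\beta) = P_n(\alpha\beta) \text{ for all } P \in \cG,\ \beta \colon \bF^d \to W\}.\]
This set is either empty or an atom. If $L \in A(\id_{V_n})$, then $L\alpha \in A(\alpha)$ for every $\alpha$.

\begin{lemma}[Lifting lemma]\label{lift}
For most $n$, the set $A(\id_{V_n})$ is nonempty.
\end{lemma}
\begin{proof}
Since $\cG$ is finite and its members take finitely many values, the following hold for most $n$.
\begin{enumerate}[(a)]
\item The map $P \mapsto P_n$ is additive on each $G_j(\bF^d)$, and $(\alpha_*P)_n(\beta) = P_n(\beta\alpha)$ for all $P \in \cG$, $\alpha \colon \bF^d \to \bF^d$ and $\beta \colon \bF^d \to V_n$.
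\item For each $\beta \colon \bF^d \to V_n$ there exists $M \in \Omega(\bF^d)$ with $P(M) = P_n(\beta)$ for all $P \in \cG$.
\end{enumerate}
Fix such an $n$. Suppose that $L \in \Omega(V_n)$ satisfies $P(L\beta) = P_n(\beta)$ for all $\beta \colon \bF^d \to V_n$ and all $P \in G_i(\bF^d)$ with $i < j$; this is vacuous for $j = 1$. We find a map with the same property for all $i \le j$, and the lemma follows by induction.

Every $R \in G_j(V_n)$ can be written as $R = \sum_\beta \beta_*P^\beta$, where $\beta$ ranges over $\Hom(\bF^d,V_n)$ and $P^\beta \in G_j(\bF^d)$. We claim that, for any such expression,
\begin{equation}\label{consistent}
\sum_\beta P^\beta_n(\beta) = R(L) \qquad \text{if } R \in K_j(V_n).
\end{equation}
Define $\bar R(\pi) = \sum_\beta P^\beta_n(\pi\beta)$ for $\pi \in \Hom(V_n,V_n)$. This is a polynomial of degree at most $d$, and (\ref{consistent}) says that $\bar R(\id) = R(L)$. By Lemma~\ref{interpolate}, applied to both $\bar R$ and $R$, it suffices to show that $\bar R(\beta_0\gamma) = R(L\beta_0\gamma)$ for all $\gamma \colon V_n \to \bF^d$ and $\beta_0 \colon \bF^d \to V_n$.

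Let $R' = \gamma_*R = \sum_\beta (\gamma\beta)_*P^\beta$, which lies in $K_j(\bF^d)$. Then $R(L\beta_0\gamma) = R'(L\beta_0)$, and (a) gives $\bar R(\beta_0\gamma) = R'_n(\beta_0)$. Let $M$ be given by (b) for $\beta_0$. By the assumption on $L$, the maps $M$ and $L\beta_0$ lie in the same $(j-1)$-atom. Therefore $R'(L\beta_0) = R'(M) = R'_n(\beta_0)$, proving (\ref{consistent}).

The case $R = 0$ of (\ref{consistent}) shows that $\chi(\sum_\beta \beta_*P^\beta) = \sum_\beta P_n^\beta(\beta)$ is a well-defined homomorphism on $G_j(V_n)$. The general case shows that $\chi$ agrees with evaluation at $L$ on $K_j(V_n)$. By Lemma~\ref{equi}, $\chi$ is evaluation at some $L'$ in the same $(j-1)$-atom as $L$, and $L'$ is the required map.
\end{proof}

Thus, for most $n$, the set $A(\alpha)$ is an atom for every linear map $\alpha$ into $V_n$. In particular, each $x \in V_n$ determines an atom $A(x)$ of $\bV$. For fixed $W$, each atom $B$ of $\Omega(W)$ is the ultraproduct of the sets $\{\alpha \colon A(\alpha) = B\}$, so the proportion of maps $\alpha \colon W \to V_n$ with $A(\alpha) = B$ tends to $\mu(B)$.

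Now let $f \colon \bV \to \Sigma$ be the limit of colourings $f_n$. The next lemma is the analogue of passing from a homomorphism into the reduced matroid to many copies in the original one, as in [\ref{llnn},\ref{luo}].

\begin{lemma}\label{blowup}
Let $g$ be a colouring of a space $W$. Suppose that the set of $L \in \Omega(W)$ with $f(Lx) = g(x)$ for all $x \ne 0$ has positive measure. Then $\lim t(H,f_n) > 0$ for every pattern $H$ with an instance in $g$.
\end{lemma}
\begin{proof}
Let $c$ be this measure, and let $\alpha \colon \bF^\ell \to W$ be an instance of $H \colon N \to \Sigma$ in $g$. Choose $u_1,\dotsc,u_m \in N$, one from each line that meets $N$. Let $B_i$ be the set of $x \in \bV$ such that $f(ax) = H(au_i)$ for all $a \in \bF$ with $au_i \in N$. Put $w_i = \bE[1_{B_i}|\cZ]$ and $Z_i = \{w_i > 0\}$, so that $\mu(B_i \del Z_i) = 0$. By Lemma~\ref{neumann},
\begin{equation}\label{density}
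\lim t(H,f_n) = \int_{\Omega(\bF^\ell)} \prod_{i=1}^m w_i(Mu_i)\,d\mu(M).
\end{equation}

Apply Lemma~\ref{regularity} to the $Z_i$ with $\eta = c/(m(m+1))$. Call an atom $A$ of $\bV$ \emph{$i$-dense} if $\mu(Z_i|A) > 1 - 1/m$. The atoms in $Y_i$ that are not $i$-dense have total measure at most $m\eta$. So the part of $B_i$ outside the $i$-dense atoms has measure less than $(m+1)\eta = c/m$. Each map $L \mapsto L\alpha u_i$ preserves measure, as $\alpha u_i \ne 0$. Hence there is some $L$ such that $L\alpha u_i$ lies in an $i$-dense atom for every $i$.

Choose $M$ at random from the atom of $\Omega(\bF^\ell)$ containing $L\alpha$, which has positive measure by Lemma~\ref{equi}. By Lemma~\ref{extend}(ii), each event $Mu_i \notin Z_i$ has probability less than $1/m$. So the integrand in (\ref{density}) is positive on a set of positive measure.
\end{proof}

To handle the points of a line together, let $\tilde\Sigma = \Sigma^{\bF^\times}$, and for any colouring $f$ write $\tilde f(x) = (f(ax))_{a \in \bF^\times} \in \tilde\Sigma$.

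\begin{proof}[Proof of Lemma~\ref{counting}]
For $\sigma \in \tilde\Sigma$, let $w_\sigma = \bE[1_{\tilde f = \sigma}|\cZ]$, choosing versions that are nonnegative and sum to $1$ everywhere. Let $Z_\sigma = \{w_\sigma = 0\}$, and note that $Z_\sigma \cap \{\tilde f = \sigma\}$ is null. Apply Lemma~\ref{regularity} to the sets $Z_\sigma$ with $\eta = \eps/|\tilde\Sigma|$, obtaining a regular factor and sets $Y_\sigma$.

For $n$ as in Lemma~\ref{lift} and $x \in V_n$, let $b(x) = \mu(Z_\sigma|A(x))$, where $\sigma = \tilde f_n(x)$. If $A(x) \not\subseteq Y_\sigma$, then $b(x) = \mu(Z_\sigma \del Y_\sigma|A(x))$. It follows that
\[\lim \bE_{x \in V_n} b(x) \le \sum_\sigma \big(\mu(Y_\sigma \cap \{\tilde f = \sigma\}) + \mu(Z_\sigma \del Y_\sigma)\big) \le \sum_\sigma \mu(Y_\sigma \Delta Z_\sigma) < \eps.\]
So for most $n$, the mean of $b$ on $V_n \del \{0\}$ is less than $\eps$. Fix such an $n$. Form a set $X$ by choosing from each line of $V_n$ a nonzero point at which $b$ is least; then $\sum_{x \in X} b(x) < \eps|X|$.

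Choose $L$ at random from the atom $A(\id_{V_n})$. By Lemma~\ref{extend}(ii), for each $x \in X$ the probability that $w_{\tilde f_n(x)}(Lx) = 0$ is $b(x)$. So, for a set of $L$ of positive measure, this happens for fewer than $\eps|X|$ points $x \in X$. For each such $L$, we can choose a tuple $(\sigma_x)_{x \in X}$ such that $w_{\sigma_x}(Lx) > 0$ for all $x$, and $\sigma_x \ne \tilde f_n(x)$ for fewer than $\eps|X|$ points $x$. There are finitely many tuples, so one of them works for a set of $L$ of positive measure. For this tuple, define $g$ by $g(0) = f_n(0)$ and $\tilde g(x) = \sigma_x$ for $x \in X$. Then $\dist(f_n,g) \le \eps$, and Lemma~\ref{neumann} gives
\[\mu\{L \in \Omega(V_n) \colon f(Lx) = g(x) \text{ for all } x \ne 0\} = \int \prod_{x \in X} w_{\sigma_x}(Lx)\,d\mu(L) > 0.\]
The second property now follows from Lemma~\ref{blowup}.
\end{proof}

\section{Removal}

The removal lemma follows from Lemma~\ref{counting} by compactness.

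\begin{proof}[Proof of Theorem~\ref{removal}]
There are countably many patterns, so we can list $\cH$ in a finite or infinite sequence. Suppose that the theorem fails. Then for each $n$ there is a colouring $f_n$ of a space $V_n$ for which no suitable $g$ exists, although $t(H,f_n) \le 1/n$ for every $H$ among the first $n$ members of $\cH$. If infinitely many of the $f_n$ were isomorphic, then they would have no instance of any member of $\cH$, and we could take $g = f_n$. Therefore $\dim V_n \to \infty$. Every $H \in \cH$ has $\lim t(H,f_n) = 0$, so the colouring given by Lemma~\ref{counting} has no instance of a pattern in $\cH$. This contradicts the choice of $f_n$.
\end{proof}

\begin{theorem}\label{hereditary}
Let $\cP$ be a hereditary property and let $\eps > 0$. For all sufficiently large $k$, if $f$ has dimension at least $k$ and is $\eps$-far from $\cP$, then at least two thirds of the $k$-dimensional restrictions of $f$ are not in $\cP$.
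\end{theorem}
\begin{proof}
Since $\Sigma$ is finite, we may fix the colour $f(0)$. Let $\cH$ consist of the restrictions to $\bF^\ell \del \{0\}$, for $\ell \ge 1$, of the colourings of $\bF^\ell$ that have this colour at $0$ and are not in $\cP$. A colouring of positive dimension with this colour at $0$ is in $\cP$ exactly when it has no instance of a member of $\cH$. By Theorem~\ref{removal}, there exist $\ell_0$ and $\delta > 0$, independent of $f$, such that $t(H,f) > \delta$ for some $H \in \cH$ of dimension at most $\ell_0$.

Choose $r$ with $(1-\delta)^r \le 1/6$, and let $k \ge r\ell_0 + 3$. The first $r\ell_0$ vectors in a random basis of a random $k$-dimensional subspace are within $q^{r\ell_0 - k} \le 1/6$, in total variation, of independent uniform vectors. Dividing them into $r$ blocks, we see that the subspace contains an instance of $H$ with probability at least $2/3$.
\end{proof}

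Corollary~\ref{local} follows from the first paragraph of this proof, using only the patterns with $\ell = k$. The characterisation of one-sided testability is now obtained as in [\ref{as},\ref{bgs}].

\begin{proof}[Proof of Theorem~\ref{onesided}]
Suppose that $\cP$ is semi-hereditary, with associated hereditary property $\cP^+$. Choose $k$ large enough for Theorem~\ref{hereditary} to apply to $\cP^+$ and $\eps/2$, and so that no member of $\cP^+$ of dimension at least $k$ is $(\eps/2)$-far from $\cP$. If the input has dimension less than $k$, we read all of it. Otherwise, we accept when a random $k$-dimensional restriction is in $\cP^+$. Members of $\cP$ are always accepted. A colouring of dimension at least $k$ that is $\eps$-far from $\cP$ is $(\eps/2)$-far from $\cP^+$, so is rejected with probability at least $2/3$.

Conversely, suppose that $\cP$ has a one-sided oblivious test using subspaces of dimension $k(\eps)$. Let $\cP^+$ be the class of restrictions of members of $\cP$. If $f \in \cP^+$ has dimension at least $k(\eps)$, then everything that the test can see in $f$ can also be seen in a member of $\cP$. So $f$ is always accepted, and is not $\eps$-far from $\cP$.
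\end{proof}

We also record the statement in the language of [\ref{llnn}]. An $n$-dimensional \emph{matroid} over $\bF$ is a set $M \subseteq \bF^n \del \{0\}$ that is closed under multiplication by $\bF^\times$, and its \emph{induced restrictions} are its intersections with subspaces, regarded as matroids in those subspaces. Applying Theorem~\ref{hereditary} to indicator functions gives the following.

\begin{corollary}
Let $\cM$ be a class of matroids over $\bF$ that is closed under linear isomorphisms and induced restrictions. For all $\eps > 0$ there exists $k$ such that, if $M$ has dimension $n \ge k$ and more than a third of its $k$-dimensional induced restrictions are in $\cM$, then $|M \Delta M'| \le \eps q^n$ for some $n$-dimensional $M' \in \cM$.
\end{corollary}

\section{Distance Estimation}

For a colouring $f$ of $V$, let $\cS_k(f)$ be the distribution of $f \circ L$, where $L \colon \bF^k \to V$ is a uniformly random linear map. For two colourings $f,g$ of $V$, define $\cS_k(f,g)$ in the same way, treating $(f,g)$ as a colouring by $\Sigma^2$. Distances between distributions are measured in total variation. The following is the analogue of a theorem of Lov\'asz and Vesztergombi [\ref{lv}] on coloured graphs.

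\begin{theorem}\label{transfer}
For all $k \ge 1$ and $\eps > 0$ there exist $K$ and $\delta > 0$ such that the following holds. Let $f$ and $f'$ be colourings of spaces $V$ and $V'$ of dimension at least $K$, with $\|\cS_K(f) - \cS_K(f')\| \le \delta$. Then for each colouring $g$ of $V$ there is a colouring $g'$ of $V'$ with
\[\|\cS_k(f,g) - \cS_k(f',g')\| \le \eps.\]
\end{theorem}

We first prove this for two colourings of one space that are close in a Gowers norm. For such colourings, let
\[d_s(f,f') = \max_{\sigma \in \tilde\Sigma} \|1_{\tilde f = \sigma} - 1_{\tilde f' = \sigma}\|_{U^s}.\]

\begin{lemma}\label{aligned}
Let $k \ge 1$, $s = q^k$ and $\eps > 0$. There exists $\eta > 0$ such that, if $f,f',g$ are colourings of a space of sufficiently large dimension with $f(0) = f'(0)$ and $d_s(f,f') \le \eta$, then $\|\cS_k(f,g) - \cS_k(f',g')\| \le \eps$ for some colouring $g'$.
\end{lemma}
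\begin{proof}
If not, there are counterexamples $f_n,f_n',g_n$ on spaces $V_n$, with $\dim V_n \to \infty$ and $d_s(f_n,f'_n) \to 0$. Let $f,f',g$ be their limits. For $\sigma,\tau \in \tilde\Sigma$, let
\[w_{\sigma,\tau} = \bE[1_{\tilde f = \sigma}1_{\tilde g = \tau}|\cZ_s], \qquad w_\sigma = \sum_\tau w_{\sigma,\tau}, \qquad \kappa_{\sigma,\tau} = w_{\sigma,\tau}/w_\sigma,\]
taking $\kappa_{\sigma,\tau} = 1/|\tilde\Sigma|$ where $w_\sigma = 0$. Lemma~\ref{neumann} gives $\bE[1_{\tilde f' = \sigma}|\cZ_s] = w_\sigma$, and so
\begin{equation}\label{kernel}
\bE[1_{\tilde f' = \sigma}\,\kappa_{\sigma,\tau}|\cZ_s] = w_{\sigma,\tau}.
\end{equation}

Represent $\kappa_{\sigma,\tau}$ by functions $\kappa^n_{\sigma,\tau} \colon V_n \to [0,1]$ with $\sum_\tau \kappa^n_{\sigma,\tau} = 1$. The group $\bF^\times$ acts on $\tilde\Sigma$ by $(a\sigma)(b) = \sigma(ab)$, so that $\tilde f(ax) = a\tilde f(x)$. Dilations preserve $\mu$ and $\cZ_s$, so $\kappa_{a\sigma,a\tau}(ax) = \kappa_{\sigma,\tau}(x)$ almost everywhere. By averaging over $\bF^\times$, we may assume that the $\kappa^n$ satisfy this identity everywhere.

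Define $g'_n$ at random as follows. Put $g'_n(0) = g_n(0)$. Independently for each line, take a nonzero point $x$ on it, and set $\tilde g'_n(x) = \tau$ with probability $\kappa^n_{\sigma,\tau}(x)$, where $\sigma = \tilde f'_n(x)$. The choice of $x$ does not affect the distribution.

Let $H \colon \bF^k \to \Sigma^2$ satisfy $H(0) = (f(0),g(0))$; for most $n$, no other $H$ occurs in either distribution. Let $u_1,\dotsc,u_m$ represent the lines of $\bF^k$, and write $\tilde H(u_i) = (\sigma_i,\tau_i)$. Almost all linear maps $\bF^k \to V_n$ are injective, so the expected mass of $H$ in $\cS_k(f'_n,g'_n)$ tends to
\[\int_{\Omega(\bF^k)} \prod_{i=1}^m \big(1_{\tilde f' = \sigma_i}\,\kappa_{\sigma_i,\tau_i}\big)(Lu_i)\,d\mu(L).\]
By (\ref{kernel}) and Lemma~\ref{neumann}, this is also the limit of the mass of $H$ in $\cS_k(f_n,g_n)$. The variance tends to $0$, since almost all pairs of linear maps $\bF^k \to V_n$ have images meeting only in $0$. So for most $n$ some outcome $g'_n$ satisfies the lemma, a contradiction.
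\end{proof}

The lifting lemma allows us to reduce to this case.

\begin{proof}[Proof of Theorem~\ref{transfer}]
Suppose that the theorem fails for $k$ and $\eps$. For each $n$, take a counterexample $f_n,g_n$ on $V_n$ and $f'_n$ on $V'_n$, with $K = n$ and $\delta = 1/n$. Let $f,g,f'$ be the limits, and use primes for the objects of Section~\ref{reg} associated with the $V'_n$. For every space $W$, and random $M \in \Omega(W)$ and $M' \in \Omega'(W)$, the colourings $f \circ M$ and $f' \circ M'$ have the same distribution.

Let $\cS = \lim \cS_k(f_n,g_n)$ and $s = q^k$, and let $\eta$ be given by Lemma~\ref{aligned} for $k$ and $\eps/2$. We will find, for most $n$, colourings $f^*,g^*$ of $V'_n$ such that
\begin{equation}\label{goal}
f^*(0) = f'_n(0), \quad d_s(f^*,f'_n) \le \eta, \quad \|\cS_k(f^*,g^*) - \cS\| \le \eps/4.
\end{equation}
Lemma~\ref{aligned} then gives $g'$ with $\|\cS_k(f'_n,g') - \cS\| \le 3\eps/4$, which for most $n$ is a contradiction.

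Let $\theta > 0$ be small, and let $\ell = \max(2k,s+1)$. Approximate each $\bE[1_{\tilde f' = \sigma}|\cZ']$ by a simple function and apply Lemma~\ref{regularity}. This gives a regular factor for the $V'_n$ and functions $\varphi_\sigma \colon \bV' \to [0,1]$, constant on atoms, whose $L^1$ distances from these conditional expectations are less than $\theta$. By Lemma~\ref{neumann}, the function $h_\sigma = 1_{\tilde f' = \sigma} - \varphi_\sigma$ satisfies $\|h_\sigma\|_{U^s}^{2^s} < \theta$. For $x \in V'_n$, let $\varphi_{\sigma,n}(x)$ be the value of $\varphi_\sigma$ on $A(x)$. For most $n$, all of the following hold:
\begin{itemize}
\item $A = A(\id_{V'_n})$ is an atom, and $f'_n(0) = f'(0)$;
\item $\|1_{\tilde f'_n = \sigma} - \varphi_{\sigma,n}\|_{U^s}^{2^s} < \theta$ for all $\sigma$;
\item a random linear map $\beta \colon \bF^\ell \to V'_n$ is injective with probability at least $1-\theta$, and the distribution of $A(\beta)$ is within $\theta$ of the distribution that $\mu$ induces on the atoms of $\Omega'(\bF^\ell)$.
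\end{itemize}
Fix such an $n$, and choose $t$ with $t^{-1/2} \le \theta\mu(A)$. Let $W^+ = (V'_n)^t$, and identify $V'_n$ with the first summand.

Couple random maps $M \in \Omega(W^+)$ and $M' \in \Omega'(W^+)$ so that $f \circ M = f' \circ M'$, and so that they are independent given this common colouring. The coupling is invariant under composing both maps with the same element of $\GL(W^+)$. So the distribution $\nu$ of $(M\beta,M'\beta)$ is the same for all injective $\beta \colon \bF^\ell \to V'_n$, and both its marginals are Loeb measures. Let $E$ be the event that the restriction of $M'$ to $V'_n$ lies in $A$.

Fix an injective $\beta$, and choose $\iota_1,\dotsc,\iota_t \colon V'_n \to W^+$ as in Lemma~\ref{extend}(i), with $\iota_1$ the inclusion. Each $\iota_i$ extends to an element of $\GL(W^+)$, which fixes $\beta\bF^\ell$ pointwise. So, for any event $D$ determined by $(M\beta,M'\beta)$, the probability that $D$ occurs and $M'\iota_i \in A$ does not depend on $i$. Lemma~\ref{extend}(i) now gives
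\[\big|\Pr(D\,|\,E) - \Pr(D\,|\,M'\beta \in A(\beta))\big| \le t^{-1/2}/\mu(A) \le \theta.\]
From now on, condition on $E$. If $\beta$ is an independent random linear map, then this inequality and the third property of $n$ show that the distribution of $(M\beta,M'\beta)$ is within $3\theta$ of $\nu$.

Let $f^*$ and $g^*$ be the restrictions of $f \circ M$ and $g \circ M$ to $V'_n$. Then $f^*(0) = f'_n(0)$, and on $V'_n$ we have $1_{\tilde f^* = \sigma} - \varphi_{\sigma,n} = h_\sigma \circ M'$. The $2^s$th power of a $U^s$ norm is an average over $s+1 \le \ell$ independent vectors, so
\[\bE\,\|1_{\tilde f^* = \sigma} - \varphi_{\sigma,n}\|_{U^s}^{2^s} \le \|h_\sigma\|_{U^s}^{2^s} + 6\theta \le 7\theta.\]
For $H \colon \bF^k \to \Sigma^2$, let $X_H$ be the mass of $H$ in $\cS_k(f^*,g^*)$. Since $\ell \ge 2k$, the expectations of $X_H$ and $X_H^2$ are within $3\theta$ of $\cS(H)$ and $\cS(H)^2$ respectively. Hence $\bE(X_H - \cS(H))^2 \le 9\theta$. Summing over $\sigma$ and $H$, we find an outcome in which all of these quantities are at most $C\theta$, where $C$ depends only on $k$, $q$ and $\Sigma$. If $\theta$ is small enough, this outcome satisfies (\ref{goal}), by the second property of $n$ and the triangle inequality.
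\end{proof}

\begin{proof}[Proof of Theorem~\ref{estimate}]
Take a test for $\cP$ with parameter $\eps/2$ that reads at most $r$ values, where $r \ge 1$. By linear invariance, it remains valid if we first compose the input with a random element of $\GL(V)$. Each point read is then either a known linear combination of earlier points, or is uniform outside their span. So the new test can be simulated from the composition of the input with a random injective linear map $\bF^r \to V$. Consequently, if $\dim V$ is large and $\|\cS_r(g) - \cS_r(g')\| \le 1/4$, then the acceptance probabilities of $g$ and $g'$ differ by less than $1/3$.

Let $K$ and $\delta$ be given by Theorem~\ref{transfer} for $r$ and $\min(\eps/2,1/4)$. We may assume that $\dim V$ is large, since otherwise we can read every value, and that $\cP$ has a member on $V$. Let $f$ and $f'$ be colourings of $V$ with $\|\cS_K(f) - \cS_K(f')\| \le \delta$. Let $g \in \cP$ be nearest to $f$, and let $g'$ be given by Theorem~\ref{transfer}. The test accepts $g'$ with probability greater than $1/3$, so $\dist(g',\cP) \le \eps/2$. We also have $\dist(f',g') \le \dist(f,g) + \eps/2$. By symmetry, it follows that
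\[|\dist(f,\cP) - \dist(f',\cP)| \le \eps.\]

Now read $f$ on the images of enough independent random linear maps $\bF^K \to V$ that, with probability at least $2/3$, the empirical distribution is within $\delta/2$ of $\cS_K(f)$. The number of maps needed does not depend on $V$. Return $\dist(f',\cP)$ for any colouring $f'$ of $V$ such that $\cS_K(f')$ is within $\delta/2$ of the empirical distribution, or return $0$ if there is none. By the inequality above, the error is at most $\eps$ with probability at least $2/3$.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{afks}
N. Alon, E. Fischer, M. Krivelevich, M. Szegedy,
Efficient testing of large graphs,
Combinatorica 20 (2000), 451--476.

\item\label{as}
N. Alon, A. Shapira,
A characterization of the (natural) graph properties testable with one-sided error,
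SIAM J. Comput. 37 (2008), 1703--1727.

\item\label{bb}
A. Bhattacharyya, A. Bhowmick,
Using higher-order Fourier analysis over general fields,
arXiv:1505.00619.

\item\label{bfhhl}
A. Bhattacharyya, E. Fischer, H. Hatami, P. Hatami, S. Lovett,
Every locally characterized affine-invariant property is testable,
Proc. STOC 2013, 429--436.

\item\label{bgs}
A. Bhattacharyya, E. Grigorescu, A. Shapira,
A unified framework for testing linear-invariant properties,
Random Structures Algorithms 46 (2015), 232--260.

\item\label{em}
S. Eilenberg, S. Mac Lane,
On the groups $H(\Pi,n)$, II,
Ann. of Math. 60 (1954), 49--139.

\item\label{es}
G. Elek, B. Szegedy,
A measure-theoretic approach to the theory of dense hypergraphs,
Adv. Math. 231 (2012), 1731--1772.

\item\label{fn}
E. Fischer, I. Newman,
Testing versus estimation of graph properties,
SIAM J. Comput. 37 (2007), 482--501.

\item\label{ftz}
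J. Fox, J. Tidor, Y. Zhao,
Induced arithmetic removal: complexity 1 patterns over finite fields,
Israel J. Math. 248 (2022), 1--38.

\item\label{green}
B. Green,
A Szemer\'edi-type regularity lemma in abelian groups, with applications,
Geom. Funct. Anal. 15 (2005), 340--376.

\item\label{hhl}
H. Hatami, P. Hatami, S. Lovett,
General systems of linear forms: equidistribution and true complexity,
Adv. Math. 292 (2016), 446--477.

\item\label{hl}
H. Hatami, S. Lovett,
Estimating the distance from testable affine-invariant properties,
Proc. FOCS 2013; arXiv:1306.0649.

\item\label{jst}
A. Jamneshan, O. Shalom, T. Tao,
Polynomial towers and inverse Gowers theory for bounded-exponent groups,
arXiv:2601.00961.

\item\label{ks}
T. Kaufman, M. Sudan,
Algebraic property testing: the role of invariance,
Proc. STOC 2008, 403--412.

\item\label{kz}
D. Kazhdan, T. Ziegler,
Properties of high rank subvarieties of affine spaces,
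Geom. Funct. Anal. 30 (2020), 1063--1096.

\item\label{ksv}
D. Kr\'al', O. Serra, L. Vena,
A removal lemma for systems of linear equations over finite fields,
Israel J. Math. 187 (2012), 193--207.

\item\label{llnn}
H. Liu, S. Luo, P. Nelson, K. Nomoto,
Stability and exact Tur\'an numbers for matroids,
J. Combin. Theory Ser. B 143 (2020), 29--41.

\item\label{ls}
L. Lov\'asz, B. Szegedy,
Testing properties of graphs and functions,
Israel J. Math. 178 (2010), 113--156.

\item\label{lv}
L. Lov\'asz, K. Vesztergombi,
Non-deterministic graph property testing,
Combin. Probab. Comput. 22 (2013), 749--762.

\item\label{luo}
S. Luo,
A counting lemma for binary matroids and applications to extremal problems,
arXiv:1610.09587.

\item\label{shapira}
A. Shapira,
A proof of Green's conjecture regarding the removal properties of sets of linear equations,
J. London Math. Soc. 81 (2010), 355--373.

\item\label{taoz}
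T. Tao, T. Ziegler,
The inverse conjecture for the Gowers norm over finite fields in low characteristic,
Ann. Comb. 16 (2012), 121--188.

\item\label{tz}
J. Tidor, Y. Zhao,
Testing linear-invariant properties,
SIAM J. Comput. 51 (2022); arXiv:1911.06793.

\end{list}

\end{document}
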